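\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
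\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\rd}{{\mathrm d}}
\newcommand{\rF}{{\mathrm F}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\rR}{{\mathrm R}}
\newcommand{\DR}{{\mathrm{DR}}}
\newcommand{\MIC}{{\mathrm{MIC}}}
\newcommand{\Vect}{{\mathrm{Vect}}}
\newcommand{\Spec}{{\mathrm{Spec}}}
\newcommand{\Spf}{{\mathrm{Spf}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\pd}{{\mathrm{pd}}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\uY}{{\underline Y}}
\newcommand{\uk}{{\underline k}}
\newcommand{\ul}{{\underline l}}
\newcommand{\unabla}{{\underline \nabla}}

\begin{document}

\title{Prismatic crystals and $p$-connections via a period sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(A,(p))$ be a crystalline prism and $\fX_0$ a smooth $A/p$-scheme whose Frobenius lifts modulo $p^2$. We give a short proof of Wang's comparison between prismatic crystals on $\fX_0$ and $p$-connections on a lifting of $\fX_0$, including the comparison of cohomologies. The proof rests on one globally defined sheaf of pd-polynomial algebras. For crystals modulo $p^{n+1}$ with $1\leq n<\infty$, we assume that the scheme lifts modulo $p^{n+2}$, one step further than in Wang's statement. This correction is needed: without it, the statement is false for every $p$ and every such $n$.
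\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(A,(p))$ is a crystalline prism with Frobenius $\phi_A$, and $\fX_0$ is a smooth $A/p$-scheme of relative dimension $d$. The index $n$ ranges over $\bN_*=\bN\cup\{\infty\}$, with the conventions $\infty+1=\infty$ and $p^\infty=0$. A subscript $n$ denotes reduction modulo $p^{n+1}$, so that $A_n=A/p^{n+1}$ and $\cO_{\Prism,n}=\cO_{\Prism}/p^{n+1}$. We write $\nu$ for the projection from the topos of $(\fX_0/A)_{\Prism}$ to that of $\fX_{0,\et}$ \cite[Const. 4.4]{BS22}.

The aim of this paper is a short proof of the following theorem.

\begin{thm}[Main theorem]\label{thm:main}
Let $n\in\bN_*$. Suppose given a smooth (formal) lifting $\fX_{n+1}$ of $\fX_0$ over $A_{n+1}$, and a lifting $\rF:\fX_1\to\fX_1$ of the absolute Frobenius over $\phi_A$.
\begin{enumerate}
\item[(1)] There is an equivalence
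\begin{equation}\label{equ:main}
\bD:\Vect((\fX_0/A)_{\Prism},\cO_{\Prism,n})\xrightarrow{\ \simeq\ }\MIC_p^{\rm tqn}(\fX_n)
\end{equation}
from $\cO_{\Prism,n}$-crystals to topologically quasi-nilpotent flat $p$-connections on $\fX_n$. It respects ranks, tensor products and duals.
\item[(2)] Functorially in the crystal $\bM$, we have
\[\rR\nu_*\bM\simeq\DR(\bD(\bM))\]
in the derived category of sheaves of $A_n$-modules on $\fX_{0,\et}\simeq\fX_{n,\et}$. Consequently $\rR\Gamma((\fX_0/A)_{\Prism},\bM)\simeq\rR\Gamma(\fX_{n,\et},\DR(\bD(\bM)))$.
\end{enumerate}
\end{thm}

For $n=\infty$ this is exactly Wang's theorem \cite[Thm. 1.1]{Wan24}, and for $n=0$ it is his comparison of Hodge--Tate crystals with nilpotent Higgs bundles. For $1\leq n<\infty$, Wang states the same conclusions when only $\fX_n$ and $\rF$ are given. \emph{We do not prove that statement, because it is false.} The next theorem shows that the existence of $\fX_{n+1}$ is the missing hypothesis.

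\begin{thm}\label{thm:sharp}
Let $1\leq n<\infty$. Consider smooth $A_n$-schemes $\fX_n$ equipped with a Frobenius lifting $\rF:\fX_1\to\fX_1$ over $\phi_A$.
\begin{enumerate}
\item[(1)] The scheme $\fX_n$ has a smooth lifting over $A_{n+1}$ if and only if there is a tensor equivalence \eqref{equ:main} which is compatible with restriction to open subschemes and is locally given by evaluating crystals on a prismatic lifting of $\fX_n$.
\item[(2)] For every $p$, there is such an $\fX_n$ over $A=\bZ_p[\epsilon]/(\epsilon^2)$ for which the $A_n$-modules
\[\rH^1((\fX_0/A)_{\Prism},\cO_{\Prism,n})\quad\text{and}\quad\rH^1(\fX_{n,\et},\DR(\cO_{\fX_n},p\rd))\]
are not isomorphic. If $n\geq2$, there is also one over $A=\bZ_p$ for which $\rR\nu_*\cO_{\Prism,n}$ is not quasi-isomorphic to $\DR(\cO_{\fX_n},p\rd)$.
\end{enumerate}
\end{thm}

The equivalences in item (1) are those that \cite{Wan24} sets out to construct, so Theorem \ref{thm:main} covers every case in which they exist. In the examples of item (2), no tensor equivalence of any kind is compatible with cohomology, since it would have to match the unit objects. Under Wang's hypotheses, Theorem \ref{thm:main} gives the comparison for every truncation $m<n$. It gives it for $m=n$ whenever the obstruction in $\rH^2(\fX_0,\mathrm T_{\fX_0/A_0})$ to lifting $\fX_n$ vanishes.

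Here is the strategy for Theorem \ref{thm:main}. Locally on the prismatic site, the structure map of a prism $B$ has a lift $f$ to $\fX_{n+1}$ that respects Frobenius modulo $p^2$. Two such lifts differ by $p$ times elements with divided powers (Lemma \ref{lem:good}). The universal lift differing from $f$ in this way lives over a pd-polynomial algebra $\cP(B)$, which involves no coordinates and no Frobenius lifting other than $\rF$. The same algebra is the coproduct of $B$ with any local prismatic lifting compatible with $\rF$ (Proposition \ref{prop:key}). It follows that
\[\bM\mapsto\nu_*(\bM\otimes\cP)\qquad\text{and}\qquad\cM\mapsto(\cM\otimes\cP)^{\nabla=0}\]
are quasi-inverse functors (\S\ref{ssec:proof-I}), and the Poincar\'e lemma for $\cP$ compares the cohomologies (\S\ref{ssec:proof-II}).

\begin{rmk}[Earlier proofs]\label{rmk:earlier}
\begin{enumerate}
\item[(1)] Tian \cite{Tia23} treated the local case with $n=0$. Ogus \cite{Ogu22} treated the case where $\fX_0$ and its Frobenius both lift to $A$.
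\item[(2)] Wang \cite{Wan24} computes prismatic envelopes by induction on the iterates of $\delta$, classifies stratifications, and uses a \v Cech--de Rham bicomplex. To glue the results, he repeats this for all finite families of $\delta$-structures. Yu \cite{Yu24} reproves the case $n=\infty$ and extends it to Koszul-regular closed subschemes. He shows by a double induction that prismatic envelopes depend only on $\delta$ modulo $p$, and then also glues local comparisons.
\item[(3)] Stacks give another approach. Terentiuk \cite{Ter26} reproves the Ogus--Vologodsky correspondence, the crystalline counterpart of the case $n=0$, by splitting the de Rham gerbe. Bhatt \cite[\S5.1]{Bha26} reports on work in progress with Heuer, Petrov and Vologodsky that identifies prismatic crystals over certain more general prisms $(A,I)$ with $I$-connections on a lifting, up to a gerbe twist.
\item[(4)] The proof below uses no prismatic envelopes, stratifications, cosimplicial objects or derived geometry. Both functors and the quasi-isomorphism are defined globally, so they need no gluing. The only inputs from prismatic theory are the facts (F1) and (F2) of \S\ref{sec:notation}.
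\end{enumerate}
\end{rmk}

\begin{rmk}[Sources of the ideas]
The sheaf $\cP$ is a prismatic analogue of the pd-envelope of a section in the Ogus--Vologodsky torsor of Frobenius liftings \cite[Rem. 2.4 and Thm. 2.11]{OV07}, and we use it as one uses Fontaine's period rings. Proposition \ref{prop:key}(2) is a form of \cite[Thm. 2.3.13]{Ogu22} and \cite[Prop. 3.8]{Wan24}; we prove it by writing down a Frobenius on the pd-algebra, in the spirit of \cite[Lem. 2.36]{BS22}. That compatible lifts exist after a flat covering is known from \cite{Ogu22,Tia23}. Locally, $\bM\otimes\cP$ is Grothendieck's linearization \cite[\S6]{BO78}, which Ogus carried over to prisms in \cite[\S6]{Ogu22}. Our addition is the universal property in Proposition \ref{prop:key}(1), which makes the linearization global. Finally, the loss of one power of $p$ already appears in Shiho's correspondence \cite{Shi15}, and for $n=0$ its necessity is reflected in \cite[Rem. 5.13(2)]{BL22}.
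\end{rmk}

\subsection*{Organization}
We fix notation in \S\ref{sec:notation}, construct $\cP$ in \S\ref{sec:key}, and deduce Theorem \ref{thm:main} in \S\ref{sec:proof}. Theorem \ref{thm:sharp} is proved in \S\ref{sec:sharp}, which is not needed for the main theorem.

\section{Conventions and notation}\label{sec:notation}

When $n=\infty$, read $\Spf$ for $\Spec$ and complete all modules of differentials. We write $\Omega^i=\Omega^i_{\fX_n/A_n}$.

A \emph{prism} will mean an object of $(\fX_0/A)_{\Prism}$. This is a $p$-complete, $p$-torsion free $A$-algebra $B$ with a Frobenius lifting $\phi$ over $\phi_A$ and an $A_0$-morphism $\Spec(B_0)\to\fX_0$, called the \emph{structure map}. Maps of prisms are written in the direction of the rings. Coverings are the finite families that are jointly faithfully flat modulo $p$. The sheaf $\rR^i\nu_*(-)$ is associated with $\fU_0\mapsto\rH^i((\fU_0/A)_{\Prism},-)$.

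\begin{dfn}
A \emph{crystal} is a sheaf $\bM$ of $\cO_{\Prism,n}$-modules such that each $\bM(B)$ is finite projective over $B_n$, and $\bM(B)\otimes_BB'\to\bM(B')$ is bijective for each map of prisms $B\to B'$. Crystals form the category $\Vect((\fX_0/A)_{\Prism},\cO_{\Prism,n})$.
\end{dfn}

We use two standard facts.
\begin{enumerate}
\item[(F1)] Crystals are the same as finite locally free $\cO_{\Prism,n}$-modules, and $\rH^i(B,\bM)=0$ for every crystal $\bM$, every prism $B$ and every $i>0$. This is faithfully flat descent; cf. \cite[Cor. 3.12]{BS22} and \cite[Prop. 2.7]{BS23}.
\item[(F2)] Every element of a prism lies in the image of $\phi$ after a covering. This is \cite[Cor. 2.12]{BS22}, followed by $p$-completion.
\end{enumerate}

\begin{dfn}
A \emph{$p$-connection} on an $\cO_{\fX_n}$-module $\cM$ is an $A_n$-linear map $\nabla:\cM\to\cM\otimes\Omega^1$ with $\nabla(ax)=a\nabla(x)+p\,x\otimes\rd a$. It extends to $\cM\otimes\Omega^\bullet$ by $\nabla(x\otimes\omega)=\nabla(x)\wedge\omega+p\,x\otimes\rd\omega$. It is \emph{flat} if this gives a complex, which we denote by $\DR(\cM)$. In coordinates $\nabla=\sum_i\nabla_i\otimes\rd T_i$, and flatness says that the $\nabla_i$ commute. A flat $p$-connection is \emph{topologically quasi-nilpotent} if $\unabla^{\uk}(x)\to0$ $p$-adically as $|\uk|\to\infty$, for every section $x$ over an affine open with coordinates. Vector bundles with such a $p$-connection form the category $\MIC_p^{\rm tqn}(\fX_n)$.
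\end{dfn}

Here $\uk\in\bN^d$ and $\unabla^{\uk}=\prod_i\nabla_i^{k_i}$. We have trivialized the twist $\{-1\}$ of \cite{Wan24} by the generator $p$.

Let $C$ be a $p$-complete, $p$-torsion free ring. Put $y^{[k]}=y^k/k!$ and
\[C^\sharp=\{y\in C\mid y^{[k]}\in C\text{ for all }k\geq0\}.\]
This is an ideal containing $p$. Since $(p^mc)^{[k]}\in p^mC$ for $m,k\geq1$, elements of $C^\sharp$ that are congruent modulo $p^m$ have divided powers that are congruent modulo $p^m$.

For a prism $B$, let $B[\uY]^\wedge_{\pd}$ be the $p$-completed pd-polynomial algebra on $Y_1,\dots,Y_d$, and let $\partial_i=\partial/\partial Y_i$. Extending a ring map $B\to C$ to $B[\uY]^\wedge_{\pd}$ amounts to choosing the images of the $Y_i$ in $C^\sharp$.

\section{The key proposition}\label{sec:key}

In this section and the next, the hypotheses of Theorem \ref{thm:main} are in force.

\begin{dfn}
Let $\fU_0\to\fX_0$ be \'etale with $\fU_0$ affine, and let $\fU_{n+1}\to\fX_{n+1}$ be its lifting. A \emph{frame} on $\fU_0$ is a $p$-complete, $p$-completely \'etale $A[T_1,\dots,T_d]$-algebra $R$ with $\Spec(R_{n+1})=\fU_{n+1}$, together with a Frobenius lifting $\phi$ of $R$ over $\phi_A$ that is compatible with $\rF$ modulo $p^2$.
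\end{dfn}

By smoothness, every $\fU_0$ with \'etale coordinates has a frame. A frame is a prism, and it induces a frame on every affine scheme \'etale over $\fU_0$. We use two elementary properties of a frame $R$, for any $p$-complete $A$-algebra $C$ (possibly with $p$-torsion).
\begin{enumerate}
\item[(a)] Lifting an $A$-algebra map $R\to C/p$ to $C$ amounts to lifting the images of the $T_i$.
\item[(b)] If two ring maps $f,f':R\to C$ agree modulo $p$, then $f\phi\equiv f'\phi\bmod p^2$.
\end{enumerate}
Indeed, (a) is \'etaleness, and (b) follows from $\phi(r)=r^p+p\delta(r)$.

\begin{dfn}
A \emph{good lift} for a prism $B$ is an $A$-morphism $\Spec(B_{n+1})\to\fX_{n+1}$ that lifts the structure map and, modulo $p^2$, intertwines $\phi$ with $\rF$. We call $B$ \emph{small} if it has a good lift and its structure map factors through some framed $\fU_0$.
\end{dfn}

Once such a factorization is chosen, lifts of the structure map are the same as $A$-algebra maps $f:R\to B_{n+1}$ lifting $R\to B_0$, because $\fU_{n+1}\to\fX_{n+1}$ is \'etale. The good ones are those with $\phi f\equiv f\phi\bmod p^2$. A prism receiving a map from a small prism is small.

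\begin{lem}\label{lem:good}
Let $B$ be a prism.
\begin{enumerate}
\item[(1)] If $y\in B$ and $\phi(y)\in pB$, then $y\in B^\sharp$.
\item[(2)] If $B$ is small, then any two good lifts for $B$ agree modulo $pB^\sharp$.
\item[(3)] The prism $B$ has a covering by small prisms.
\end{enumerate}
\end{lem}
\begin{proof}
For Item (1) (cf. \cite[Lem. 2.35]{BS22}): As $y^p\equiv\phi(y)\bmod p$, the element $\gamma(y)=y^p/p$ lies in $B$. Moreover $\phi(\gamma(y))=\phi(y)^p/p\in pB$, so all the iterates $\gamma^i(y)$ lie in $B$. If $k=\sum k_ip^i$ in base $p$, then $y^{[k]}$ is a unit multiple of $\prod_i\gamma^i(y)^{k_i}$.

For Item (2): Let $f,f'$ be good and $r\in R$, and write $f'(r)-f(r)=py$ with $y\in B$. By (b),
\[p\phi(y)\equiv f'\phi(r)-f\phi(r)\equiv0\mod p^2.\]
So $y\in B^\sharp$ by Item (1).

For Item (3): After Zariski localization, the structure map factors through a framed $\fU_0$. Lift it to $f:R\to B$. By (F2), after a covering we can write $f\phi(T_i)-\phi f(T_i)=p\phi(y_i)$. Let $f'\equiv f\bmod p$ be the map with $f'(T_i)=f(T_i)+py_i$. By (b),
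\[\phi f'(T_i)=f\phi(T_i)\equiv f'\phi(T_i)\mod p^2.\]
The maps $\phi f'$ and $f'\phi$ are $\phi_A$-semilinear and agree modulo $p$. By (a) they agree modulo $p^2$, so $f'$ is good.
\end{proof}

Let $B$ be small. A \emph{$B$-pair} $(C,h)$ consists of a $p$-complete, $p$-torsion free $B$-algebra $C$ and an $A$-morphism $h:\Spec(C_{n+1})\to\fX_{n+1}$ that agrees modulo $pC^\sharp$ with a good lift for $B$. By Lemma \ref{lem:good}(2), it then agrees in this way with every good lift for $B$. No Frobenius is given on $C$.

Now choose a factorization of the structure map of $B$ through some $\fU_0$ with a frame $R$, and an $A$-algebra map $f:R\to B$ reducing to a good lift. Put
\begin{equation}\label{equ:P}
P=B[\uY]^\wedge_{\pd},\qquad g:R\to P,\qquad g\equiv f\bmod p,\qquad g(T_i)=f(T_i)+pY_i.
\end{equation}
By (a), applied to $P$ and to $P/pP^\sharp$, this defines $g$ and makes $(P,g)$ a $B$-pair.

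\begin{prop}\label{prop:key}
\begin{enumerate}
\item[(1)] For every $B$-pair $(C,h)$, there is a $B$-algebra map $\alpha:P\to C$ carrying $g$ to $h$. It is unique modulo $p^{n+1}$.
\item[(2)] The ring $P$ has a Frobenius lifting for which $B\to P\xleftarrow{g}R$ is the coproduct of $B$ and $R$ among prisms over $\fU_0$.
\end{enumerate}
\end{prop}
\begin{proof}
For Item (1): By \'etaleness, we may view $h$ as a map $R\to C_{n+1}$ congruent to $f$ modulo $pC^\sharp$. Then $h(T_i)=f(T_i)+py_i$ for elements $y_i\in C^\sharp$ that are unique modulo $p^{n+1}$. By (a), a map $\alpha$ carries $g$ to $h$ if and only if $\alpha(Y_i)\equiv y_i\bmod p^{n+1}$. Such maps exist, and any two agree modulo $p^{n+1}$ on all the $Y_i^{[k]}$.

For Item (2): Since $f$ is good, (b) gives $g\phi(T_i)=\phi f(T_i)+p^2z_i$ with $z_i\in P$. Extend $\phi$ from $B$ to $P$ by
\[\phi(Y_i)=pz_i.\]
For $k\geq1$, both $\phi(Y_i^{[k]})=(pz_i)^{[k]}$ and $(Y_i^{[k]})^p$ lie in $pP$, so $\phi$ lifts the Frobenius of $P/p$. We have arranged that $\phi g(T_i)=g\phi(T_i)$. Hence $\phi g=g\phi$ by (a).

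Let $B\to C\xleftarrow{h}R$ be maps of prisms over $\fU_0$. Both $f$ and $h$ give good lifts for $C$, so $y_i=(h(T_i)-f(T_i))/p$ lies in $C^\sharp$. Thus $Y_i\mapsto y_i$ defines the unique $B$-algebra map $\alpha:P\to C$ with $\alpha g=h$. The maps $\alpha\phi$ and $\phi\alpha$ agree on $B$ and on $pY_i=g(T_i)-f(T_i)$. As $C$ is $p$-torsion free and $p$-complete, they are equal.
\end{proof}

\begin{const}[The period sheaf]\label{const:P}
For small $B$, put
\[\cP(B)=P_n,\quad\text{equipped with}\quad g:\Spec(P_n)\to\fX_n.\]
By Proposition \ref{prop:key}(1), this is independent of the choices in \eqref{equ:P}, up to a transitive system of isomorphisms. It is also functorial in $B$: for a map $B\to B'$, every $B'$-pair is a $B$-pair. On prisms over a fixed small $B$, the presheaf $\cP$ is the completed direct sum of the $\cO_{\Prism,n}\cdot\uY^{[\uk]}$, so it is a sheaf. By Lemma \ref{lem:good}(3), it extends uniquely to a sheaf on $(\fX_0/A)_{\Prism}$. It is an algebra over $\cO_{\Prism,n}$ and, through $g$, over $\nu^{-1}\cO_{\fX_n}$.
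\end{const}

We tensor $\cP$ with crystals $\bM$ over the first of these rings, and with vector bundles $\cM$ on $\fX_n$ over the second. In the notation of \eqref{equ:P},
\[(\bM\otimes\cP)(B)=\bM(B)\otimes_BP,\qquad(\cM\otimes\cP)(B)=\cM(\fU_n)\otimes_{R,g}P.\]

\begin{const}[The $p$-connection]\label{const:nabla}
Let $\Omega_P=\bigoplus_iP\,\rd Y_i$, with the differential $\rd=\sum_i\partial_i\otimes\rd Y_i:P\to\Omega_P$. The map
\[\rd g:g^*\Omega^1_{\fX_{n+1}/A_{n+1}}\to\Omega_P/p^{n+2}\]
sends $\rd T_i$ to $p\,\rd Y_i$. Dividing by $p$ gives an isomorphism $\rd g/p:g^*\Omega^1\to\Omega_P/p^{n+1}$. By the chain rule, $\rd$ and $\rd g$ are compatible with the maps $\alpha$ used in Construction \ref{const:P}. Hence
\[\nabla=(\rd g/p)^{-1}\circ\rd:\cP\to\cP\otimes\Omega^1\]
is a well-defined $\cO_{\Prism,n}$-linear derivation. It satisfies
\begin{equation}\label{equ:nabla}
\nabla=\sum_i\partial_i\otimes\rd T_i\qquad\text{and}\qquad\nabla(g(r))=p\,\rd r\quad(r\in R),
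\end{equation}
so it is a flat $p$-connection on the $\nu^{-1}\cO_{\fX_n}$-module $\cP$.
\end{const}

\section{Prismatic crystals as $p$-connections}\label{sec:proof}

\subsection{Direct images and horizontal sections}

\begin{lem}\label{lem:push}
Let $\bM$ be a crystal and put $\bD(\bM)=\nu_*(\bM\otimes\cP)$.
\begin{enumerate}
\item[(1)] The sheaf $\bD(\bM)$ is a vector bundle on $\fX_n$, and $\bD(\bM)(\fU_n)=\bM(R)$ for every frame $R$ on $\fU_0$. In particular $\nu_*\cP=\cO_{\fX_n}$.
\item[(2)] For every vector bundle $\cN$ on $\fX_n$, we have $\rR\nu_*(\bM\otimes\cP\otimes\cN)=\bD(\bM)\otimes\cN$.
\item[(3)] The natural map $\bD(\bM)\otimes\cP\to\bM\otimes\cP$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j$ be the localization morphism of the topos of $(\fU_0/A)_{\Prism}$ at the object $R$. By Proposition \ref{prop:key}(2), the product of a small $B$ with $R$ in this topos is represented by $P$. So $\rR^ij_*j^*\bM$ is the sheaf associated with $B\mapsto\rH^i(P,\bM)$. This group is $\bM(B)\otimes_BP$ for $i=0$, and it vanishes for $i>0$ by (F1). Thus $\bM\otimes\cP=\rR j_*j^*\bM$ over $\fU_0$, and
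\[\rR\Gamma((\fU_0/A)_{\Prism},\bM\otimes\cP)=\rR\Gamma(R,\bM)=\bM(R).\]
These identifications are compatible with maps of $B$ and with \'etale localization of $R$, since the induced maps of coproducts carry $g$ to $g$. This proves Item (1) and, by the projection formula, Item (2). On $B$, the map in Item (3) is the base change isomorphism $\bM(R)\otimes_{R,g}P\to\bM(P)$.
\end{proof}

The second lemma is classical. The projector in its proof is the pd-version of the one in \cite[Prop. 8.9]{Kat70}. For $a\in P_n$, let $a(0)\in B_n$ be its constant term.

\begin{lem}\label{lem:taylor}
Let $P=B[\uY]^\wedge_{\pd}$.
\begin{enumerate}
\item[(1)] The inclusion of $B_n$ in the Koszul complex of $\partial_1,\dots,\partial_d$ on $P_n$ is a $B$-linear homotopy equivalence.
\item[(2)] Let $N$ be a finite projective $P_n$-module with commuting additive operators $\nabla_1,\dots,\nabla_d$ such that $\nabla_i(ax)=a\nabla_i(x)+\partial_i(a)x$ and $\unabla^{\uk}(x)\to0$ for all $a\in P_n$ and $x\in N$. Let $N^\nabla$ be their common kernel, and let $N(0)$ be the base change of $N$ along $a\mapsto a(0)$. Then the natural maps
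\[N^\nabla\to N(0)\qquad\text{and}\qquad N^\nabla\otimes_BP\to N\]
are bijective.
\end{enumerate}
\end{lem}
\begin{proof}
For Item (1): In one variable, $Y^{[k]}\mapsto Y^{[k+1]}$ is the required homotopy. The general case follows by taking tensor products and completing.

For Item (2): Put
\[\pi(x)=\sum_{\uk}(-\uY)^{[\uk]}\,\unabla^{\uk}(x).\]
The sum for $\nabla_i\pi(x)$ telescopes to zero, so $\pi$ takes values in $N^\nabla$. It is the identity on $N^\nabla$, and $\pi(x)$ has the same image as $x$ in $N(0)$. The Leibniz rule gives $\pi(ax)=a(0)\pi(x)$. Hence $\pi$ induces an inverse to $N^\nabla\to N(0)$.

In particular $N^\nabla$ is finite projective over $B_n$. So the elements of $N^\nabla\otimes_BP$ are uniquely of the form $\sum v_{\uk}\otimes\uY^{[\uk]}$ with $v_{\uk}\to0$. The map $x\mapsto\sum_{\uk}\pi(\unabla^{\uk}x)\otimes\uY^{[\uk]}$ is inverse to the second map, because
\[\sum_{\uk}\uY^{[\uk]}\pi(\unabla^{\uk}x)=\sum_{\ul}(\uY-\uY)^{[\ul]}\,\unabla^{\ul}x=x
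\quad\text{and}\quad
\pi\unabla^{\uk}\Big(\sum_{\ul}\uY^{[\ul]}v_{\ul}\Big)=v_{\uk}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}\label{ssec:proof-I}

Let $\bM$ be a crystal. Applying $\nu_*$ to $\id\otimes\nabla$ on $\bM\otimes\cP$ and using Lemma \ref{lem:push}(2), we obtain a flat $p$-connection on $\bD(\bM)$. To see that it is topologically quasi-nilpotent, take $B=R$ and $f=\id$ in \eqref{equ:P}. The restriction map
\[\bD(\bM)(\fU_n)\to(\bM\otimes\cP)(R)=\bM(R)\otimes_RR[\uY]^\wedge_{\pd}\]
intertwines $\nabla_i$ with $\id\otimes\partial_i$, and taking constant terms is a retraction of it. So $\unabla^{\uk}(x)$ is the coefficient of $\uY^{[\uk]}$ in the image of $x$, and therefore tends to zero. Thus $\bD(\bM)\in\MIC_p^{\rm tqn}(\fX_n)$, and Lemma \ref{lem:push}(3) is a horizontal isomorphism
\begin{equation}\label{equ:D}
\bD(\bM)\otimes\cP\cong\bM\otimes\cP.
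\end{equation}

Conversely, let $\cM\in\MIC_p^{\rm tqn}(\fX_n)$. Give $\cM\otimes\cP$ the tensor product $p$-connection, and put
\[\bV(\cM)=(\cM\otimes\cP)^{\nabla=0}.\]
For small $B$, Lemma \ref{lem:taylor}(2) applies to $N=\cM(\fU_n)\otimes_{R,g}P$ with the operators $\nabla_i\otimes\id+\id\otimes\partial_i$. Its first bijection gives $\bV(\cM)(B')=\cM(\fU_n)\otimes_{R,f}B'$, functorially for prisms $B'$ over $B$. So $\bV(\cM)$ is a crystal by (F1). Its second bijection gives a horizontal isomorphism
\begin{equation}\label{equ:V}
\bV(\cM)\otimes\cP\cong\cM\otimes\cP.
\end{equation}

Taking horizontal sections in \eqref{equ:D} gives $\bV\bD(\bM)\cong\bM$, by Lemma \ref{lem:taylor}(1). Applying $\nu_*$ to \eqref{equ:V} gives $\bD\bV(\cM)\cong\cM$, by Lemma \ref{lem:push}. Hence $\bD$ is an equivalence.

It respects ranks by Lemma \ref{lem:push}(1), and it sends $\cO_{\Prism,n}$ to $(\cO_{\fX_n},p\rd)$ by \eqref{equ:nabla}. Multiplication in $\cP$ gives a horizontal map $\bD(\bM)\otimes\bD(\bM')\to\bD(\bM\otimes\bM')$, which on a frame is the identity of $\bM(R)\otimes_R\bM'(R)$. So $\bD$ is symmetric monoidal, and it therefore respects duals.\qed

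\subsection{Proof of Theorem \ref{thm:main}(2)}\label{ssec:proof-II}

By \eqref{equ:nabla} and Lemma \ref{lem:taylor}(1), the complex
\[0\to\bM\to\bM\otimes\cP\xrightarrow{\nabla}\bM\otimes\cP\otimes\Omega^1\xrightarrow{\nabla}\cdots\xrightarrow{\nabla}\bM\otimes\cP\otimes\Omega^d\to0\]
is exact on every small prism, and hence exact. By Lemma \ref{lem:push}(2), it is a $\nu_*$-acyclic resolution of $\bM$, and
\[\rR\nu_*\bM\simeq\nu_*(\bM\otimes\cP\otimes\Omega^\bullet)=\DR(\bD(\bM)).\]
All these maps are $A_n$-linear and functorial in $\bM$.\qed

\section{Remarks on the lifting hypothesis}\label{sec:sharp}

From now on $1\leq n<\infty$, and only $\fX_n$ and $\rF$ are given. A \emph{prismatic lifting} of an affine open $\fU_n\subset\fX_n$ is a prism $R$ with $\Spec(R_n)=\fU_n$.

We used $\fX_{n+1}$ in Proposition \ref{prop:key}(1), where $(h(T_i)-f(T_i))/p$ has to be known modulo $p^{n+1}$. The same quotients occur in the gluing maps of \cite[Prop. 5.2]{Wan24}. In \cite[\S5.2]{Wan24}, however, the identifications of the local liftings on overlaps are canonical only modulo $p^{n+1}$. This determines the quotients only modulo $p^n$, so the cocycle condition can fail.

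\subsection{Proof of Theorem \ref{thm:sharp}(1)}

If $\fX_n$ lifts, then $\bD$ has the required properties by its construction and Lemma \ref{lem:push}(1).

Conversely, suppose that we have an equivalence as in the statement, and forget the $p$-connections. We get symmetric monoidal functors $\omega$ from crystals on $\fU_0$ to vector bundles on $\fU_n$, for all opens $\fU_n\subset\fX_n$, compatible with restriction. Locally, this system is isomorphic to evaluation on a prismatic lifting. We shall build $\fX_{n+1}$ from $\omega$.

Let $a\in\cO(\fU_0)$ and let $B$ be a prism over $\fU_0$. The $B$-module
\[L_a(B)=\{(s,t)\in B^2\mid t\equiv as\bmod p\}\]
has the basis $(1,\tilde a)$, $(0,p)$, where $\tilde a\in B$ is any lift of $a$. So $\bE_a=L_a/p^{n+1}L_a$ is a crystal on $\fU_0$, with two maps $s,t:\bE_a\to\cO_{\Prism,n}$. The fibre of $s$ over $1$ in $\bE_a(B)$ is the set of lifts of $a$ to $B_{n+1}$, via $(1,\tilde a)+b(0,p)\mapsto\tilde a+pb$ for $b\in B_n$. On this fibre, $t$ is reduction to $B_n$. Addition and multiplication of lifts are induced by the morphisms of crystals
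\begin{align*}
\bE_a\otimes\bE_{a'}&\to\bE_{a+a'},&(s,t)\otimes(s',t')&\mapsto(ss',st'+s't),\\
\bE_a\otimes\bE_{a'}&\to\bE_{aa'},&(s,t)\otimes(s',t')&\mapsto(ss',tt').
\end{align*}
Each $\lambda\in A$ gives a morphism $\cO_{\Prism,n}\to\bE_{\lambda\bmod p}$, $1\mapsto(1,\lambda)$.

Let $\cA$ be the Zariski sheaf of pairs $(a,x)$, where $a$ is a section of $\cO_{\fX_0}$ and $x$ is a section of $\omega(\bE_a)$ with $\omega(s)(x)=1$. Applying $\omega$ to the morphisms above equips $\cA$ with an addition, a multiplication, a map from $A$, and a map $\omega(t):\cA\to\cO_{\fX_n}$. On an open where $\omega$ is evaluation on $R$, these data are isomorphic to the map of sheaves of $A$-algebras $\cO_{\Spec(R_{n+1})}\to\cO_{\Spec(R_n)}$. Hence $(\fX_0,\cA)$ is a smooth $A_{n+1}$-scheme lifting $\fX_n$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}(2)}

We treat two cases together:
\begin{enumerate}
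\item[(i)] $A=\bZ_p[\epsilon]/(\epsilon^2)$ with $\phi_A(\epsilon)=0$, $c=\epsilon$ and $n\geq1$;
\item[(ii)] $A=\bZ_p$, $c=1$ and $n\geq2$.
\end{enumerate}
Put $\Lambda=A_n$. We construct two liftings of the same $\fX_0$ whose complexes $\DR(\cO,p\rd)$ differ.

\medskip\noindent\emph{The liftings.}
Let $Z$ be the complement of the small diagonal in $(\mathbb P^3_\Lambda)^p$. The group $G=\langle\sigma\rangle\cong\bZ/p$ acts freely on $Z$ by permuting the factors cyclically. For $e\in\{0,c\}$, extend this action to $W=Z\times_\Lambda\Spec(\Lambda[x])$ by
\[\sigma(x)=(1+p^ne)\,x.\]
This is possible because $(1+p^ne)^p=1$ in $\Lambda$. The quotient $\fX_n^e=W/G$ is smooth and quasi-projective over $\Lambda$, and $W\to\fX_n^e$ is a $G$-torsor. Its reduction $W_0\to\fX_0$ does not depend on $e$.

Raising $x$ and the homogeneous coordinates to the $p$-th power defines a Frobenius lifting $\phi$ on $W_1$ over $\phi_A$. It commutes with $\sigma$, since
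\[\phi(\sigma x)=(1+p^n\phi_A(e))\,x^p\equiv x^p\equiv\sigma(x^p)\mod p^2.\]
So it descends to $\fX_1^e$, and both $\fX_n^0$ and $\fX_n^c$ satisfy the hypotheses of \cite[Thm. 1.1]{Wan24}.

Put $K^e=\DR(\cO_{\fX_n^e},p\rd)$. The construction of $\fX_n^0$ works equally well over $A_{n+1}$, so Theorem \ref{thm:main} gives $\rR\nu_*\cO_{\Prism,n}\simeq K^0$. It remains to distinguish $K^c$ from $K^0$.

\medskip\noindent\emph{Reduction to group cohomology.}
The small diagonal is regularly immersed of codimension $3(p-1)\geq3$. Removing it therefore changes neither $\rH^0$ nor $\rH^1$ of a vector bundle. Hence
\[\rH^0(W,\cO_W)=\Lambda[x],\qquad\rH^0(W,\Omega^1_{W/\Lambda})=\Lambda[x]\,\rd x,\qquad\rH^1(W,\cO_W)=0.\]
It follows that the cone of the $G$-equivariant map
\[C^e:=\big[\Lambda[x]\xrightarrow{p\rd}\Lambda[x]\,\rd x\big]\longrightarrow\rR\Gamma(W_{0,\et},K^e)\]
has cohomology only in degrees $\geq2$. By the Hochschild--Serre spectral sequence,
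\[\rH^1(\fX_{0,\et},K^e)=\rH^1(G,C^e).\]
The complex $C^e$ is graded, with $x$ and $\rd x$ of weight one, and $G$ respects the grading. Its summand of weight one is $\Lambda x\xrightarrow{p}\Lambda\,\rd x$. Let $H^e$ be the corresponding summand of $\rH^1(G,C^e)$.

In weight one, $\sigma-1$ acts as $p^ne$. The norm $\sum_i\sigma^i$ acts as $p\,(1+\binom p2p^{n-1}e)$, which is $p$ times a unit. In the total complex built from the periodic resolution for $G$, a $1$-cocycle is a pair $(u\,\rd x,\,vx)$ with $(\sigma-1)u=pv$ and $\sum_i\sigma^iv=0$. Thus
\begin{equation}\label{equ:H}
H^e=\frac{\{(u,v)\in\Lambda^2\mid p^neu=0,\ pv=0\}}{\{(pw,\,p^new)\mid w\in\Lambda\}}.
\end{equation}

\medskip\noindent\emph{Case (i).}
For $e=\epsilon$, the numerator of \eqref{equ:H} has order $p^{2n+1}\cdot p^2$ and the denominator has order $p^{2n}$. So the $\Lambda$-module $\rH^1(\fX_{0,\et},K^\epsilon)$ has a direct summand of order $p^3$.

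On the other hand, $C^0$ with its trivial action is obtained by flat base change from $\bZ/p^{n+1}$. So the kernel of $\epsilon$ on $\rH^1(\fX_{0,\et},K^0)$ equals its image. The same holds on every direct summand, so the order of a finite direct summand is a square. The two $\Lambda$-modules are therefore not isomorphic.

\medskip\noindent\emph{Case (ii).}
Consider the restriction map
\[\rH^1(\fX_{0,\et},K^e)\to\rH^1(W_{0,\et},K^e)=\rH^1(C^e).\]
For $e=0$ it is surjective, because $G$ acts trivially on $C^0$. For $e=1$, its part of weight one sends $(u,v)$ to the class of $u\,\rd x$ in $(\Lambda/p)\,\rd x$. This class is zero, since $p^nu=0$ by \eqref{equ:H}. So the map is not surjective for $e=1$, and $K^1$ is not isomorphic to $K^0$ in the derived category of sheaves on $\fX_{0,\et}$.\qed

\end{document}
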